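\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}

\newenvironment{cproof}[1][Proof]
{\par\noindent\emph{#1.}\ }{\hfill$\boxminus$\par\vspace{2mm}}

\title[On Borel orbits of uncountable models]
{On Borel orbits of uncountable models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyttinen, Moreno and V\"a\"an\"anen proved that if $\kappa$ is regular and
$\kappa^\omega=\kappa$, then every model of size $\kappa$ of a countable
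$\omega$-stable NDOP shallow theory has a $\kappa$-Borel orbit. We give a short
proof from the classical decomposition theorem and the additivity of weight.
The proof shows that the whole isomorphism relation is $\kappa$-Borel. It does
not use the regularity of $\kappa$, and it applies to all classifiable shallow
theories.
\end{abstract}

\maketitle

\section{Introduction}

We study the definability of isomorphism between models of size $\kappa$ when
$\kappa^{<\kappa}$ may be larger than $\kappa$. For
$\kappa^{<\kappa}=\kappa>2^\omega$, Friedman, Hyttinen and Kulikov \cite{FHK}
showed that a classifiable shallow theory has a Borel isomorphism relation, and
Mangraviti and Motto Ros \cite{MMR} bounded its rank. Hyttinen, Moreno and
V\"a\"an\"anen \cite{HMV} took up the problem without this assumption. The
non-structure half of their work rests on two earlier results: an invariant
$\kappa$-Borel set is definable in $L_{\kappa^+\kappa}$ \cite{AMR}, and a
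non-classifiable theory has non-isomorphic $L_{\infty\kappa}$-equivalent models
in each regular $\kappa>\omega$ \cite{Sh87}. Our subject is the structure half,
\cite[Theorem 5.4]{HMV}. It says that for regular $\kappa=\kappa^\omega$, the
orbit of a model of a countable $\omega$-stable NDOP shallow theory is defined
by an $L^*_{\kappa^+\omega_1}$-sentence, and is therefore $\kappa$-Borel.

The proof in \cite{HMV} builds a special tree inside the model, called a
quasi-decomposition, in which Morley ranks are minimized and successors are
sorted into saturated blocks. It then describes this tree by a sentence, and
verifies by an orthogonality computation that the sentence holds in every copy
of the model. Two changes let us omit these steps. First, we keep \emph{all}
possible successors of a node. They form a pregeometry by the additivity of
weight, so no rank has to be minimized. Second, we compare two models directly,
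by one recursively defined equivalence relation on the nodes of both. That
isomorphisms respect this relation is immediate, and decompositions are chosen
only at the very end.

Recursive invariants made of dimensions are due to Shelah, see
\cite[Chapter XIII]{Sh} and \cite{Sh401}, and our equivalence relation is of this
kind. From \cite{HMV} we take the idea of selecting a basis by means of the
well-ordering of $\kappa$, and that of measuring each class of successors over
the earlier classes. As in \cite{HMV}, the decomposition theorem is quoted. No
result of \cite{HMV} is used.

Section 2 shows that dimensions can be computed in a $\kappa$-Borel way.
Section 3 proves the theorem, together with the $\kappa$-Borelness of the
isomorphism relation. The latter was obtained in \cite[Corollary 5.15]{HMV} when
there are at most $\kappa$ models of size $\kappa$. In Section 4 we note that the
argument covers every classifiable shallow theory, which gives one implication
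of the equivalence asked about in \cite[Section 6, Question 2]{HMV}.

\section{Basic definability}

Throughout, $\kappa$ is an infinite cardinal with $\kappa^\omega=\kappa$, and
$\T$ is a complete theory with infinite models in a countable relational
vocabulary $L=\{Q_m\mid m<\omega\}$.

We recall the notation of \cite{HMV}. The \emph{$\kappa$-Borel} subsets of
$\kappa^\kappa$, or of $\kappa^\kappa\times\kappa^\kappa$, are generated by
complements and unions of length $\kappa$ from the sets that prescribe the value
of one coordinate. Given a bijection $\pi\colon\kappa^{<\omega}\to\kappa$, each
$\eta\in\kappa^\kappa$ codes the structure $M_\eta$ with universe $\kappa$ in
which $Q_m(\bar a)$ holds when $\eta(\pi(m,\bar a))>0$. We put
$\Orb(M)=\{\xi\mid M_\xi\cong M\}$. The relation $\eta\cong_\T\xi$ holds if
$M_\eta$ and $M_\xi$ are isomorphic models of $\T$, or if neither is a model of
$\T$. The vocabulary $L^*$ adds to $L$ some symbols with a fixed interpretation
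on $\kappa$, and $M^*_\eta$ is the resulting expansion of $M_\eta$. Of these
symbols we need only the unary $R_\alpha$, $\alpha<\kappa$, interpreted as
$\{\beta\mid\beta<\alpha\}$.

\begin{defn}
A \emph{condition} is a property of pairs $(M,N)$ of models of $\T$ with
universe $\kappa$. It is \emph{$\kappa$-Boolean} if it can be built from the
conditions $M\models\psi(\bar a)$ and $N\models\psi(\bar a)$, where $\psi$ is
first order and $\bar a\in\kappa^{<\omega}$, by negations and by conjunctions
and disjunctions of length at most $\kappa$.
\end{defn}

Thus we may quantify over any fixed set of size at most $\kappa$. Since there are
at most $2^\omega\le\kappa$ complete types in countably many variables, and each
is a countable conjunction, we also have:
\begin{itemize}
\item[$(*)$] A property of a fixed countable sequence from $\kappa$ that depends
only on its type in $M$, or only on its type in $N$, is $\kappa$-Boolean.
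\end{itemize}

\begin{lemma}\label{translate}
Let $C$ be a $\kappa$-Boolean condition, and let $E$ be the set of $(\eta,\xi)$
such that $(M_\eta,M_\xi)$ is a pair of models of $\T$ satisfying $C$. Then $E$
and its sections are $\kappa$-Borel. Moreover, if $M_\eta\models\T$, there is an
$L^*_{\kappa^+\omega}$-sentence $\varphi$ such that $(\eta,\xi)\in E$ if and only
if $M^*_\xi\models\varphi$.
\end{lemma}

\begin{cproof}
An atomic statement depends on at most one coordinate, and a first order
quantifier is a union or an intersection of length $\kappa$. This gives the first
assertion. To get $\varphi$, replace in $C$ each statement about $M$ by its truth
value in $M_\eta$, replace $N\models\psi(\alpha_1,\dots,\alpha_n)$ by
$$\exists x_1\cdots\exists x_n\Big(\psi(\bar x)\wedge\bigwedge_{k}
\big(R_{\alpha_k+1}(x_k)\wedge\neg R_{\alpha_k}(x_k)\big)\Big),$$
and add the conjunct $\bigwedge\T$.
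\end{cproof}

In a pregeometry, $\dim(X/Y)$ is the common size of the bases of $X$ over $Y$.

\begin{lemma}\label{dimension}
Let $W$ be a fixed set of size $\kappa$. Suppose that to each pair $(M,N)$ we
assign a pregeometry $(S,\cl)$ with $S\subseteq W$ and sets $X,Y\subseteq S$.
Suppose that for all $t\in W$ and finite $F\subseteq W$ the conditions
``$t\in X$'', ``$t\in Y$'' and ``$F\subseteq S$ and $t\in\cl(F)$'' are
$\kappa$-Boolean. Then so is ``$\dim(X/Y)\ge\mu$'', for each cardinal
$\mu\le\kappa$.
\end{lemma}

\begin{cproof}
Identify $W$ with $\kappa$. The set
$$B=\{\alpha\in X\mid\alpha\notin\cl(Y\cup(X\cap\alpha))\}$$
is a basis of $X$ over $Y$, and ``$\alpha\in B$'' is $\kappa$-Boolean because
$\cl$ has finite character. For ordinals $\beta,\gamma\le\kappa$,
$$\otp(B\cap\beta)\ge\gamma\iff\bigwedge_{\delta<\gamma}\ \bigvee_{\alpha<\beta}
\big(\alpha\in B\ \wedge\ \otp(B\cap\alpha)\ge\delta\big).$$
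By induction on $\gamma$ all these conditions are $\kappa$-Boolean. Take
$\beta=\kappa$ and $\gamma=\mu$.
\end{cproof}

\section{Orbits of uncountable models: the $\omega$-stable case}

\begin{thm}\label{main}
Suppose $\kappa^\omega=\kappa$ and $\T$ is $\omega$-stable, NDOP and shallow.
\begin{enumerate}
\item For every $M_\eta\models\T$ some sentence $\varphi$ of
$L^*_{\kappa^+\omega}$, and so of $L^*_{\kappa^+\omega_1}$, satisfies
$\Orb(M_\eta)=\{\xi\mid M^*_\xi\models\varphi\}$. This set is $\kappa$-Borel.
\item The relation $\cong_\T$ is $\kappa$-Borel.
\end{enumerate}
\end{thm}

By Lemma \ref{translate}, our task is to show that ``$M\cong N$'' is
$\kappa$-Boolean. We first collect the stability theory that is needed. In this
section $\T$ is as in the theorem, and regular types are non-algebraic.

\begin{defn}\label{chain}
A \emph{chain} in $M\models\T$ is a sequence $s=(\A_0,\dots,\A_n)$ of countable
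elementary submodels of $M$, each given with an enumeration of length $\omega$,
such that
\begin{enumerate}
\item $\A_0$ is prime over $\emptyset$;
\item for $k<n$, $\A_{k+1}$ is prime over $\A_k a$ for some finite tuple $a$
whose type over $\A_k$ is regular and, if $k>0$, orthogonal to $\A_{k-1}$.
\end{enumerate}
\end{defn}

We call $s$ a \emph{root} if $n=0$. Every model contains a root. We write $\A_s$
for the last model of $s$, and $S(s)$ for the set of chains in $M$ that extend
$s$ by one term. The enumerations give $s$ a complete type $\tp(s)$ over
$\emptyset$, and whether $s$ is a chain depends only on this type.

\begin{defn}\label{decomposition}
A set $I\subseteq S(s)$ is \emph{independent} if the family $(\A_t)_{t\in I}$ is
independent over $\A_s$. A \emph{decomposition} of $M$ is a set $D$ of chains in
$M$, closed under non-empty initial segments and containing exactly one root,
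such that $D\cap S(s)$ is a maximal independent subset of $S(s)$ for every
$s\in D$.
\end{defn}

In Definition \ref{chain} the tuple $a$ dominates $\A_{k+1}$ over $\A_k$. So
independence of the models $\A_t$ is the same as independence of the
corresponding tuples, and these are the usual decompositions by regular types.
Domination also gives item (1) below, since regular types have weight one. Item
(2) is Shelah's decomposition theorem, and item (3) expresses shallowness. See
\cite{HM}, \cite[Chapter XVII]{Ba}, and also \cite[Section 5]{LS}.

\begin{fact}\label{classical}\mbox{}
\begin{enumerate}
\item If $t\in S(s)$, then $\A_t$ has weight one over $\A_s$.
\item If $D$ is a decomposition of $M$, then $M$ is prime and minimal over
$\bigcup_{s\in D}\A_s$. Moreover the tree is independent: for $s\in D$ and
$t\in D\cap S(s)$,
$$\A_t\downarrow_{\A_s}\bigcup\{\A_u\mid u\in D,\
t\text{ is not an initial segment of }u\}.$$
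\item No model of $\T$ contains a sequence $(\A_k)_{k<\omega}$ all of whose
non-empty finite initial segments are chains.
\end{enumerate}
\end{fact}

We use the additivity of weight in the following form, valid in any stable
theory (\cite[Chapter V, \S3]{Sh}, \cite[Chapter 1, \S4]{Pi}).

\begin{fact}\label{weight}
Let $B_1,\dots,B_n$ be independent over a model $\A$, each of weight one over
$\A$. In any family that is independent over $\A$, at most $n$ members fork with
$B_1\cup\dots\cup B_n$ over $\A$.
\end{fact}

\begin{lemma}\label{pregeometry}
The independent subsets of $S(s)$ are the independent sets of a pregeometry on
$S(s)$.
\end{lemma}

\begin{cproof}
A set is independent if and only if all its finite subsets are. So it is enough
to check the augmentation axiom. Let $I,J$ be finite independent sets with
$|I|<|J|$. By Facts \ref{classical}(1) and \ref{weight}, some $u\in J$ satisfies
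$\A_u\downarrow_{\A_s}\bigcup_{t\in I}\A_t$. Then $u\notin I$, since
$\A_u\neq\A_s$, and $I\cup\{u\}$ is independent.
\end{cproof}

In this pregeometry, $t\in\cl(F)$ means that $\A_t$ forks over $\A_s$ with
$\bigcup_{u\in I}\A_u$ for some \emph{independent} $I\subseteq F$. For finite $F$
this depends only on the joint type of $t$ and the members of $F$.

\begin{lemma}\label{glue}
Let $D$ and $D'$ be decompositions of $M$ and $N$, and let $f\colon D\to D'$ be
an isomorphism of trees with $\tp(f(s))=\tp(s)$ for all $s\in D$. Then
$M\cong N$.
\end{lemma}

\begin{cproof}
Matching the enumerations gives elementary bijections
$g_s\colon\A_s\to\A_{f(s)}$, and $g_s\subseteq g_t$ when $t$ extends $s$. Their
union over a finite subtree is elementary: add one node at a time, using the
independence of both trees and the stationarity of types over models. So
$\bigcup_{s\in D}g_s$ is elementary. By Fact \ref{classical}(2) it extends to an
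elementary embedding of $M$ into $N$, which is onto by minimality.
\end{cproof}

Let $P$ be the set of types of chains in models of $\T$, ordered by the relation
of being the type of an initial segment. Then $|P|\le2^\omega\le\kappa$. There is
no infinite strictly increasing sequence in $P$, as a realization of its union
would contradict Fact \ref{classical}(3). So we can use recursion and induction
on $P$, treating a type after all its proper extensions.

Let $W$ consist of two disjoint copies of the set of finite sequences of
functions $\omega\to\kappa$, and fix an enumeration $W=\{w_i\mid i<\kappa\}$.
Given models $M,N$ of $\T$ with universe $\kappa$, we regard chains in $M$ as
members of the first copy and chains in $N$ as members of the second. Note that
$W$ and its enumeration do not depend on $(M,N)$.

\begin{defn}\label{equivalence}
Given $(M,N)$, we define by recursion on $p\in P$ an equivalence relation
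$\sim_p$ on the set of chains of type $p$ in $M$ or in $N$. For such a chain $s$
and $i<\kappa$, let
\begin{align*}
X_i(s)&=\{t\in S(s)\mid t\sim_q w_i
        \text{ for some $q$ properly extending $p$}\},\\
d_i(s)&=\dim\Big(X_i(s)\Big/\bigcup_{j<i}X_j(s)\Big).
\end{align*}
Put $s\sim_p s'$ if $d_i(s)=d_i(s')$ for all $i<\kappa$.
\end{defn}

The union $\sim$ of the relations $\sim_p$ is an equivalence relation on all
chains in $M$ or $N$, and equivalent chains have the same type. The sets $X_i(s)$
cover $S(s)$, because each $t\in S(s)$ is some $w_i$.

\medskip
\begin{cproof}[Proof of Theorem \ref{main}]
We establish three properties of $\sim$.

\begin{claim}\label{forward}
If $g\colon M\to N$ is an isomorphism, then $s\sim g(s)$ for every chain $s$
in $M$.
\end{claim}

\begin{proof}
We use induction on $\tp(s)$. The map $g$ induces an isomorphism of pregeometries
from $S(s)$ onto $S(g(s))$. By the induction hypothesis $t\sim g(t)$ for all
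$t\in S(s)$, so $g$ maps each $X_i(s)$ onto $X_i(g(s))$. Hence
$d_i(s)=d_i(g(s))$ for all $i$.
\end{proof}

\begin{claim}\label{backward}
If $r$ is a root in $M$, $r'$ is a root in $N$ and $r\sim r'$, then $M\cong N$.
\end{claim}

\begin{proof}
Suppose $s\sim s'$. For each $i<\kappa$ choose a basis $B_i$ of $X_i(s)$ over
$\bigcup_{j<i}X_j(s)$, and choose $B'_i$ likewise for $s'$. The sets $B_i$ are
disjoint and their union is a basis of $S(s)$. The same is true of the $B'_i$ in
$S(s')$. Also $|B_i|=|B'_i|$, and all members of $B_i\cup B'_i$ are equivalent to
$w_i$. So there is a bijection from a basis of $S(s)$ onto a basis of $S(s')$
that sends each chain to an equivalent one.

Apply this to $(r,r')$, then to each pair just matched, and so on through all
finite levels. Since bases are maximal independent sets, we obtain decompositions
of $M$ and $N$ and a tree isomorphism $f$ between them with $s\sim f(s)$ for all
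$s$. Lemma \ref{glue} gives $M\cong N$.
\end{proof}

\begin{claim}\label{boolean}
For all $p\in P$ and $s,s'\in W$, the condition ``$s\sim_p s'$'' is
$\kappa$-Boolean.
\end{claim}

\begin{proof}
We use induction on $p$. By $(*)$, the condition ``$s$ is a chain of type $p$''
is $\kappa$-Boolean. For the pairs $(M,N)$ where it fails, let us read $S(s)$ as
empty. Again by $(*)$, the conditions ``$t\in S(s)$'' and ``$F\subseteq S(s)$ and
$t\in\cl(F)$'' are $\kappa$-Boolean for $t\in W$ and finite $F\subseteq W$. By the
induction hypothesis, so are ``$t\in X_i(s)$'' and
``$t\in\bigcup_{j<i}X_j(s)$''. Lemma \ref{dimension} now shows that
``$d_i(s)\ge\mu$'' is $\kappa$-Boolean, and the same holds for $s'$. Finally,
$s\sim_p s'$ says that $s$ and $s'$ are chains of type $p$ and
$$\bigwedge_{i<\kappa}\ \bigwedge_{\mu\le\kappa}
\big(d_i(s)\ge\mu\leftrightarrow d_i(s')\ge\mu\big),$$
where $\mu$ ranges over the finite and infinite cardinals.
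\end{proof}

By Claims \ref{forward} and \ref{backward}, $M\cong N$ if and only if
$r\sim_p r'$ for some $p\in P$ and some one-term sequences $r$ and $r'$ from the
first and the second copy in $W$, respectively. By Claim \ref{boolean} this
condition is $\kappa$-Boolean. Lemma \ref{translate} gives (1). It also gives
(2), since the pairs of codes of non-models of $\T$ form a $\kappa$-Borel set.
\end{cproof}

\section{Orbits of uncountable models: the classifiable case}

Recall that $\T$ is classifiable if it is superstable and has neither DOP nor
OTOP. To pass to these theories we only have to change the notion of a chain.

\begin{thm}\label{general}
If $\kappa^\omega=\kappa$, then both conclusions of Theorem \ref{main} hold for
every classifiable shallow $\T$.
\end{thm}

\begin{cproof}
We allow imaginary elements. As in \cite[Definition 2.2]{HHL}, write
$\A\subseteq_{na}M$ if $\A\preceq M$ and, for every finite $F\subseteq\A$, each
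formula over $\A$ with a solution in $M\setminus\A$ has a solution in
$\A\setminus\acl(F)$. Let a chain in $M$ now be an increasing sequence
$(\A_0,\dots,\A_n)$ of enumerated countable models $\A_k\subseteq_{na}M$ such that
each $\tp(\A_{k+1}/\A_k)$ has weight one and, if $k>0$, is orthogonal to
$\A_{k-1}$. Roots exist by a L\"owenheim--Skolem argument.

The decompositions of Definition \ref{decomposition} are then maximal tree
decompositions in the sense of \cite{HHL}, and Fact \ref{classical} remains true.
Item (1) holds by definition. Item (2) is \cite[Theorem 2.3]{HHL}, which rests on
\cite{SB}. Item (3) is shallowness as stated in \cite[Definition 2.4]{HHL}.

Being a chain is still preserved by isomorphisms, but it need not be determined
by the type. We used this in two places. The first was to see that being a chain
is $\kappa$-Boolean. This remains so by $(*)$, because ``$\psi$ has a solution in
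$M\setminus\A$'' is a disjunction, over $\bar b\in\kappa^{<\omega}$, of properties
of $\tp(\bar b\A)$, and all the other requirements depend only on the type. The
second was to see that $P$ has no infinite strictly increasing sequence. If
$(\A_k)_{k<\omega}$ realizes the union of such a sequence, then
$\A_k\subseteq_{na}\A_l$ for $k<l$, since this holds in every chain and depends
only on the type. Hence $\A_k\subseteq_{na}\bigcup_l\A_l$ for all $k$, and the
model $\bigcup_l\A_l$ contradicts item (3).

The rest of Section 3 applies without change.
\end{cproof}

\section{Open questions}

\begin{enumerate}
\item Can the assumption $\kappa^\omega=\kappa$ in Theorem \ref{general} be
weakened to $\kappa\ge2^\omega$?
\item Lemma \ref{dimension} uses a recursion of length $\kappa$. When
$\kappa^\omega=\kappa<\kappa^{<\kappa}$, is the $\kappa$-Borel rank of $\cong_\T$
nevertheless bounded in terms of the depth of $\T$ alone, as in \cite{MMR}?
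\end{enumerate}

\end{document}
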